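\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\N}{\mathcal N}
\newcommand{\Oh}{\mathcal O}

\title{Small-amplitude oscillations in coupled FitzHugh-Nagumo oscillators:\\ an elementary analysis of cusped singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kristiansen and Pedersen showed that the small-amplitude oscillations of two repulsively coupled FitzHugh-Nagumo units arise at a cusp of the critical manifold, and they determined the number and size of these oscillations. We give a short proof of their theorem, for both the cusped node and the cusped saddle-node, without center manifolds, blowup or linearization theorems. Along any orbit, the difference of the two units solves a linear oscillator equation exactly. One differential inequality controls its damping coefficient, and the rest is the study of a slope, an angle and a radius. The proof also follows the orbit until it leaves a fixed neighborhood of the cusp.
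\end{abstract}

\section{Introduction}
Coupling can create rhythms that none of the coupled units displays alone. Mixed-mode oscillations, in which large excursions are separated by episodes of small-amplitude oscillations (SAOs), are a prominent example \cite{DGK}. In slow-fast systems the SAOs can often be traced to a folded node. They are then counted by combining geometric singular perturbation theory (GSPT) \cite{Fen} with blowup \cite{SW,W}.

Pedersen, Br{\o}ns and S{\o}rensen \cite{PBS} found mixed-mode oscillations in the pair of FitzHugh-Nagumo units
\begin{equation}\label{fhn}
\dot v_i=-v_i^3+3v_i-w_i+g(v_{3-i}-v_i),\qquad \dot w_i=\e(v_i-c),\qquad i=1,2,
\end{equation}
with $g<0$. Kristiansen and Pedersen \cite{KP} showed that the responsible singularity lies on a cusp, and described its SAOs by blowup. The purpose of this paper is to prove their main theorem by simpler means.

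\subsection{Background}
Put $v_s=\sqrt{1-2g/3}$ and $w_s=3v_s-v_s^3$. As in \cite{KP}, we use the coordinates
\[
x=\tfrac12(v_1+v_2),\quad u=\tfrac12(v_1-v_2),\quad y=\tfrac12(w_1+w_2)-w_s,\quad z=\tfrac12(w_1-w_2).
\]
With $\phi(x)=3x-x^3-w_s$, the system becomes
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=\phi(x)-y-3xu^2, &\qquad \dot u&=au-z,\\
\dot y&=\e(x-c), & \dot z&=\e u,
\end{aligned}
\qquad\quad a:=3(v_s^2-x^2)-u^2 .
\end{equation}
It is symmetric under $(u,z)\mapsto(-u,-z)$, and the plane $\gamma=\{u=z=0\}$ is invariant. This plane contains the point $f_1$, where $(x,y)=(v_s,0)$, and the unique equilibrium $q$, where $(x,y)=(c,\phi(c))$. We write $C=\{\dot x=\dot u=0\}$ for the critical manifold and $S_a$ for its normally attracting part.

Our starting point is that every orbit satisfies
\begin{equation}\label{osc}
\ddot z-a(t)\dot z+\e z=0 .
\end{equation}
So it is enough to estimate the scalar function $a(t)$.

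\subsection{Main results}
Call a point $p$ \emph{admissible} if its layer orbit converges to a point $\pi_a(p)\in S_a\setminus\gamma$ whose reduced orbit tends to $f_1$ within $S_a$. By Lemma~\ref{lem:red}, the last condition is automatic when $\pi_a(p)$ is near $f_1$, so this includes the initial points of \cite[Theorems 2 and 3]{KP}. We follow the orbit of $p$ from the end of its initial fast jump until, having approached $f_1$, it leaves a small neighborhood $\N$ of $f_1$. This neighborhood does not depend on $\e$ or $p$.

As in \cite[Section 1.4]{KP}, an \emph{SAO} is an arc between two consecutive zeros of $u$. It is a $180^\circ$ rotation about $\gamma$, and its \emph{amplitude} is the maximum of $|(u,z)|$ on the arc. We write $F\asymp G$ if $F/G$ lies between two positive constants independent of $\e$. The following is \cite[Theorem 1]{KP}, with the same numbering and with the quantifiers spelled out.

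\begin{theorem}\label{thm0}
Let $g<0$, $\lambda_1=-6v_s(v_s-c)$ and $\lambda_2=2g-\lambda_1$. Statements about orbits concern an admissible point $p$ and hold for all $0<\e\ll1$.

In the \emph{cusped node case}, where $c\in\big((1-g/2)/v_s,\,v_s\big)$ is fixed:
\begin{enumerate}[series=main]
\item The point $f_1$ is a cusp of $C$ and a stable node of the desingularized reduced problem, with eigenvalues $\lambda_2<\lambda_1<0$. It attracts all nearby points of $S_a$.
\item The orbit makes at least one SAO and then leaves $\N$.
\item If $\mu:=\lambda_2/\lambda_1\notin\mathbb N$, there are exactly $\lfloor\mu\rfloor$ SAOs, each of amplitude $\asymp\e^{\mu/2}$.
\end{enumerate}
In the \emph{cusped saddle-node case}, where $c=v_s+\se\,c_2$ with $c_2$ fixed, suppose first that $c_2\in(-1/(3v_s),0)$. Then:
\begin{enumerate}[resume=main]
\item At $c=v_s$, the point $f_1$ is a saddle-node of the desingularized reduced problem, with $\lambda_2<\lambda_1=0$. It attracts all nearby points of $S_a$.
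\item For $0<\e\ll1$, $q$ is a saddle-focus with a two-dimensional unstable manifold of focus type.
\item The orbit makes SAOs and then leaves $\N$.
\item Some SAOs have amplitude $\asymp\e^{1/4}$. For each $\eta>0$, the number with amplitude at least $\eta\e^{1/4}$ stays bounded as $\e\to0$.
\item The number of SAOs with exponentially small amplitude tends to infinity as $\e\to0$.
\end{enumerate}
If instead $c_2>0$, no SAOs develop: the orbit stays in $\N$ and converges to $q$, and $z^2+\e u^2$ is nonincreasing once the orbit is near $f_1$.
\end{theorem}

Theorems~\ref{thm1} and~\ref{thm2} below contain the detailed versions \cite[Theorems 2 and 3]{KP}.

\begin{remark}\label{rem:conv}
Two points of wording need care. First, \cite[Section 3.3]{KP} also expresses the count through the lifted angle of $(u,z)$. This agrees with the count by zeros if the angle is measured from the first zero of $u$ to the last. The two incomplete turns at the ends must be left out, since in item 3 they add up to more than $180^\circ$.

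Second, the absence of SAOs for $c_2>0$ is justified in \cite{KP} by attraction to $q$, and we state it in that sense. It cannot mean that $u$ never vanishes. For $0<c_2<1/(3v_s)$, $q$ is a stable focus in the $(u,z)$-directions, so $u$ has infinitely many zeros. We show that this damped ringing is exponentially small, and that $u$ has no zeros if $c_2>1/(3v_s)$.
\end{remark}

\begin{remark}
The proof in \cite{KP} reduces \eqref{fhn} to a center manifold, blows up the cusp and constructs further center manifolds in the charts. It then uses Belitskii's linearization theorem and the twisting argument of \cite{SW}. Vo and Wang \cite{VW} treat nonlinear coupling, again by center manifolds and blowup, and describe a related extension by Pedersen. Beyond textbook facts on differential equations, we use only Tikhonov's theorem, and only at a fixed distance from the cusp.

The scalings and the role of the Weber equation are taken from \cite{KP,SW,W}. Trapping regions, the Riccati equation and Pr\"ufer's polar coordinates \cite{Pr} are classical. The variational equation at a folded node is treated as a damped oscillator in \cite{BGK}, and polar coordinates about an invariant line are used in \cite{KKPS}. The exact linear equation for the difference of two FitzHugh-Nagumo orbits, and its energy, are known in contraction theory; see for instance \cite[Appendix B]{Con}. What we add are the estimates that make \eqref{osc} usable throughout $\N$, chiefly Lemmas~\ref{lem:a}, \ref{lem:entry} and~\ref{lem:exit}.
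\end{remark}

\subsection{Overview}
Section~\ref{sec:gspt} proves items 1, 4 and 5 and the basic estimate of $a$. Sections~\ref{sec:node} and~\ref{sec:sn} treat the cusped node and the cusped saddle-node. Section~\ref{sec:end} concludes.

\section{GSPT-analysis of \eqref{fhn}}\label{sec:gspt}
\subsection{The layer problem}
Let $\xi=x-v_s$ and $\alpha=-3v_s/g>0$. Since $\phi=2g\xi+\Oh(\xi^2)$, we have $3(v_s^2-x^2)=\alpha\phi+\Oh(\phi^2)$ near $f_1$. Substituting $\phi=y+3xu^2+\dot x$ gives
\begin{equation}\label{taylor}
a=\alpha y+\beta u^2+\alpha\dot x+\Oh(y^2+u^4+\dot x^2),\qquad \beta=3\alpha v_s-1=5-9/g>5 .
\end{equation}
On $C$ we have $\dot x=0$ and $z=au$, and $(u,y)$ are local coordinates because $\phi'(v_s)\neq0$. The projection of $C$ to the slow variables is therefore
\[
(u,y)\mapsto\big(y,\ \alpha yu+\beta u^3+u\,\Oh(y^2+u^4)\big).
\]
At $f_1$ we have $z_u=z_{uu}=0$ and $z_{uy}z_{uuu}\ne0$, which are the conditions for a cusp.

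The Jacobian of the layer problem in $(x,u)$ is
\[
J=\begin{pmatrix}2g+b&-6xu\\-6xu&b\end{pmatrix},\qquad b=3(v_s^2-x^2-u^2).
\]
Its trace is negative near $f_1$. Its determinant is a polynomial in $\xi$ and $u^2$ with linear part $12|g|v_s\xi-(36-18g)u^2$. Hence $S_a$ is locally given by $\xi>u^2h(u^2)$, with $h$ smooth and positive.

\subsection{The reduced problem}
On $C$, the slow velocity of $(x,u)$ is $J^{-1}(x-c,u)^T$. Multiplying by $\det J$, which is positive on $S_a$, gives the desingularized system
\begin{equation}\label{des}
\xi'=-3(x+v_s)(x-c)\,\xi+3(x+c)u^2,\qquad u'=\big(2g+b+6x(x-c)\big)u .
\end{equation}
Its linearization at $f_1$ is $\operatorname{diag}(\lambda_1,\lambda_2)$. The inequalities $\lambda_2<\lambda_1<0$ are equivalent to $(1-g/2)/v_s<c<v_s$, and then
\begin{equation}\label{mu}
\alpha(v_s-c)=\frac1{\mu+1}<\frac12 .
\end{equation}
For $c=v_s$ we have $\lambda_2=2g$, and $\xi'=-3(x+v_s)\xi^2$ on the invariant line $u=0$. So $f_1$ is then a saddle-node. The next lemma completes items 1 and 4.

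\begin{lemma}\label{lem:red}
Suppose $\lambda_2<\lambda_1\le0$. Every orbit of \eqref{des} that starts in $S_a$ close to $f_1$ stays in $S_a$ and tends to $f_1$, with $y<0$ and $u=o(y)$.
\end{lemma}
\begin{proof}
For $\xi>0$ near $f_1$, using $x-c\ge\xi$, we have
\[
(\xi+|u|)'\le-3v_s\xi^2+\tfrac12\lambda_2|u|,\qquad \xi'\ge(\lambda_1-o(1))\xi,\qquad u'=(\lambda_2+o(1))u .
\]
Thus $\xi$ stays positive and $\xi+|u|\to0$. Moreover, $u^2h(u^2)/\xi$ and $|u|/\xi$ decrease exponentially. The first of these facts keeps the orbit in $S_a$. The second gives $y=\phi(x)-3xu^2=2g\xi(1+o(1))$ and $u=o(y)$.
\end{proof}

At $q$, the function $a$ takes the value $a_q=3(v_s^2-c^2)$. The linearization of \eqref{sys} at $q$ splits into two blocks of determinant $\e$, with traces $3-3c^2<0$ and $a_q$. In the saddle-node case,
\[
a_q=A_q\se+\Oh(\e),\qquad A_q:=-6v_sc_2 .
\]
The condition $-1/(3v_s)<c_2<0$ says that $0<A_q<2$. The second block then has nonreal eigenvalues with positive real part, which proves item 5. We also record the identity
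\begin{equation}\label{xc}
3(x+c)(x-c)=a_q-a-u^2 .
\end{equation}

\subsection{An estimate of the damping}
From now on $\N$ is a small box centered at $f_1$. We shrink it finitely many times, in a way that depends only on $g$ and on $c$ or $c_2$. The letter $K$ denotes positive constants that depend only on these parameters and remain valid when $\N$ shrinks. After $\N$, we choose a point $p_0$ close to $f_1$ on the reduced orbit of $\pi_a(p)$. Last, we take $\e$ small.

Tikhonov's theorem \cite{Tik,Fen} states the following. Suppose that the layer orbit of $p$ converges to $\pi_a(p)\in S_a$, and that the reduced solution from $\pi_a(p)$ stays in $S_a$ for slow times in $[0,\sigma_0]$. Then the solution from $p$ (or from points $p_\e\to p$) converges to the reduced solution as $\e\to0$, uniformly for $\e t$ in compact subsets of $(0,\sigma_0]$. Here $c$ may be included as a constant slow variable.

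So there is a time $t_0=\sigma_0/\e$ at which the orbit is $o(1)$-close to $p_0$. As $u=0$ is invariant for \eqref{des}, we have $u(p_0)\ne0$, and $u$ has no zero between the initial jump and $t_0$. The \emph{passage} is the time interval from $t_0$ to the first exit from $\N$. All statements below refer to the passage.

\begin{lemma}\label{lem:a}
With $\Delta=\e+y^2+z^2$, we have
\begin{equation}\label{S}
\alpha y+u^2-K\Delta\ \le\ a\ \le\ \alpha y+Ku^2+K\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $W=u^2+k^2(z^2+\e)$, with $k$ large. We claim that $\alpha|\dot x|<W$. This holds at $t_0$, where $\dot x=o(1)$ and $u$ is bounded away from zero.

Shrink $\N$ so that $|a|\le1/(2k)$ and $b\le|g|$. Since $|uz|\le W/(2k)$, we get $|u\dot u|\le W/k$, and $|\dot W|\le3W/k$ for $\e\le k^{-2}$. In
\[
\ddot x=(2g+b)\dot x-6xu\dot u-\e(x-c),
\]
the last two terms are bounded by $KW/k$, with $K$ independent of $k$. Wherever $\alpha|\dot x|=W$, it follows that $\frac{d}{dt}(\alpha|\dot x|-W)\le(g+K/k)W$. This is negative for large $k$, which proves the claim.

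In \eqref{taylor}, the terms involving $\dot x$ now have size at most $2W$, and the term $\Oh(u^4)$ has size at most $u^2$. Since $\beta>5$, we obtain \eqref{S}.
\end{proof}

\subsection{Slope, angle and radius}
Where $u\neq0$, the slope $m=z/u$ satisfies
\begin{equation}\label{ric}
\dot m=\e+m(m-a),\qquad \dot u=(a-m)u .
\end{equation}
Let a prime now denote $d/d\tau$, where $\tau=\se\,t+\text{const}$, and put
\[
A=a/\se,\qquad Y=\alpha y/\se,\qquad z'=\se\,u=r\cos\theta,\qquad z=r\sin\theta .
\]
Then $r>0$, $Y'=\alpha(x-c)$, and \eqref{osc} becomes
\begin{equation}\label{pol}
z''-Az'+z=0,\qquad (\log r)'=A\cos^2\theta,\qquad \theta'=1-A\sin\theta\cos\theta .
\end{equation}
The angle crosses multiples of $\pi/2$ only upwards, so it increases by exactly $\pi$ during an SAO. Finally, \eqref{S} and the definition of $a$ give
\begin{equation}\label{lin}
A=Y+\Oh(\se)\quad\text{and}\quad \xi=\Oh(\se)\qquad\text{while } r\le\e \text{ and } Y=\Oh(1).
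\end{equation}
In particular, the orbit cannot leave $\N$ under these conditions.

\section{Analysis of the cusped node}\label{sec:node}
\subsection{The entry region}
The following lemma also holds in the saddle-node case, for every $c_2$.

\begin{lemma}\label{lem:entry}
Fix $L$ sufficiently large. Then $\dot y>0$ from $t_0$ up to a time $t_1$ at which $Y=-L$. On $[t_0,t_1]$ we have $u\ne0$, $a<0$ and
\[
\xi=\Oh(y),\qquad m=\alpha y+\Oh(y^2+\e/|y|),\qquad \tfrac12\le \frac m{\alpha y}\le\tfrac32 .
\]
\end{lemma}
\begin{proof}
By \eqref{mu}, or because $c\to v_s$, we can fix $\vartheta\in(0,\frac12)$ such that $2\alpha(1+\vartheta)(x-c)<1$ on $\N$. By \eqref{S}, there is $K_1$ such that
\begin{equation}\label{K1}
|a-\alpha y|\le K_1y^2\qquad\text{if}\quad \e\le y^2,\quad |z|\le y^2,\quad |u|\le2|y|/\alpha .
\end{equation}
Put $K_2=2K_1+9/\alpha$ and $D=K_2(y^2+\e/|y|)$. Take $\N$ small and $L\ge\alpha$ large, so that $D\le\vartheta\alpha|y|$ for $Y\le-L$. We show that, while $Y\le-L$, the orbit stays in the region
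\begin{equation}\label{funnel}
|z|<y^2,\qquad |m-\alpha y|<D .
\end{equation}
On the reduced orbit, $m=a$, $u=o(y)$ and $z=au=o(y^2)$ by Lemma~\ref{lem:red}. So \eqref{K1} gives \eqref{funnel} at $t_0$.

In the region \eqref{funnel} we have $|m/(\alpha y)-1|\le\vartheta$, so \eqref{K1} applies, and $u$ cannot vanish by \eqref{ric}. It follows that $a<0$ and $\xi=\Oh(y)$. Since $a_q\ge-K\se$, the right side of \eqref{xc} is at least $\alpha|y|/2$ for $L$ large. Hence $y$ increases at a rate at least $\e|y|/K$. As $\xi$, $u$ and $z$ are $\Oh(y)$, the orbit stays in $\N$ if $p_0$ is close enough to $f_1$.

The first inequality in \eqref{funnel} persists because
\[
\frac{d}{dt}\log\frac{|z|}{y^2}=\frac\e m+\frac{2\e(x-c)}{|y|}\le\frac{\e}{|y|}\Big(2(x-c)-\frac1{\alpha(1+\vartheta)}\Big)<0 .
\]
For the second, note that $0<\alpha\dot y<\e$, and so $\dot D\ge-2K_2|y|\dot y\ge-\alpha\dot y>-\e$. Where $|m-\alpha y|=D$, equations \eqref{ric} and \eqref{K1} give
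\[
\frac d{dt}|m-\alpha y|\le\e-|m|(D-K_1y^2)\le\e-\tfrac14\alpha|y|D\le\e-\tfrac94\e<\dot D .\qedhere
\]
\end{proof}

On $[t_0,t_1]$ we may thus use $y$ as time. We have
\begin{equation}\label{logz}
\frac{d\log|z|}{dy}=\frac1{m(x-c)},\qquad r(t_1)\asymp|z(t_1)| .
\end{equation}
In the node case, \eqref{mu} and the lemma show that this derivative is $(\mu+1)/y+\Oh(1+\e/|y|^3)$. The integral of the error is bounded uniformly in $\e$. Therefore $|z|\asymp|y|^{\mu+1}$, and
\begin{equation}\label{r1}
r(t_1)\asymp\e^{(\mu+1)/2}=o(\e).
\end{equation}

\subsection{The Weber equation}
The next lemma is classical. We include its proof for completeness.

\begin{lemma}\label{lem:weber}
Let $\nu>-1$, and let $H(s)\not\equiv0$ solve $H_{ss}-sH_s+\nu H=0$, with $H$ and $H_s$ polynomially bounded as $s\to-\infty$. Then $H$ is unique up to a factor and has exactly $\lceil\nu\rceil$ zeros, all simple. As $s\to+\infty$, $|H|$ is bounded away from zero, and it grows faster than every exponential if $\nu\notin\mathbb Z$. If $\nu>0$, then $H_s$ satisfies the same hypotheses with $\nu-1$ in place of $\nu$.
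\end{lemma}
\begin{proof}
The last assertion follows by differentiation. Zeros are simple because $H\not\equiv0$. Uniqueness holds because Wronskians are multiples of $e^{s^2/2}$. In particular, $H$ is constant if $\nu=0$.

If $-1<\nu<0$, then $e^{-s^2/2}HH_s$ vanishes at $-\infty$ and has derivative $e^{-s^2/2}(H_s^2-\nu H^2)>0$. So $H$ has no zeros, and for $s\ge0$, $(H^2)_s$ exceeds a positive multiple of $e^{s^2/2}$.

For $\nu>0$ we use induction on $\lceil\nu\rceil$. The zeros of $H_s$ cut $\mathbb R$ into $\lceil\nu\rceil$ intervals, on each of which $H$ is strictly monotone. The function $G=e^{-s^2/2}H_s$ vanishes at these zeros and at $-\infty$, and $G_s=-\nu e^{-s^2/2}H$. Rolle's theorem gives a zero of $H$ in every interval but the last. On the last, say $H_s>0$. Then $G$ rises from $0$, so $H<0$ somewhere. Integrating the lower bound for $H_s$ shows that $H\to+\infty$, at the asserted rate. This gives the final zero.
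\end{proof}

\subsection{Completing the analysis of the cusped node}
The following theorem proves items 2 and 3, since $\mu>1$.

\begin{theorem}\label{thm1}
In the cusped node case, the orbit of an admissible point leaves $\N$ after at least $\lceil\mu\rceil-1$ SAOs. If $\mu\notin\mathbb N$, there are exactly $\lfloor\mu\rfloor$ SAOs, and on each of them
\[
\max|u|\asymp\e^{\mu/2},\qquad \max|z|\asymp\e^{(\mu+1)/2}.
\]
For each sufficiently small fixed $\delta>0$, the orbit meets the section $y=\sqrt{\e/\delta}$ with $|u|$ and $|z|$ of these same orders.
\end{theorem}
\begin{proof}
We may assume $x-c\ge(v_s-c)/2$ on $\N$. Then $y$ increases throughout the passage, and the orbit leaves $\N$.

Let $t_1$ correspond to $\tau_1=-(\mu+1)L$, and fix $T>|\tau_1|$. The time $t_0$ corresponds to $\tau\to-\infty$ as $\e\to0$. On $[-T,T]$, as long as $r\le\e$, \eqref{mu} and \eqref{lin} give $Y'=1/(\mu+1)+\Oh(\se)$. Hence
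\[
Y=\frac\tau{\mu+1}+\Oh(\se),\qquad A=\frac\tau{\mu+1}+\Oh(\se).
\]
By \eqref{pol}, $r\asymp r(t_1)$. By \eqref{r1}, the condition $r\le\e$ therefore holds on all of $[-T,T]$.

The function $\hat z=z/r(t_1)$ solves $\hat z''-A\hat z'+\hat z=0$ with a unit initial vector at $\tau_1$. Along any sequence $\e\to0$ for which these vectors converge, $\hat z$ converges in $C^2_{\rm loc}(\mathbb R)$ to $H(\tau/\sqrt{\mu+1})$, where $H\not\equiv0$ solves the Weber equation with $\nu=\mu+1$. For $\tau\le\tau_1$, Lemma~\ref{lem:entry} gives
\[
|\hat z'/\hat z|=\se/|m|\le2/|Y| .
\]
In the limit, $|H_s|\le K|H|/|s|$ near $-\infty$, so $H$ and $H_s$ are polynomially bounded there. By Lemma~\ref{lem:weber}, the limit is determined by its normalization and the sign of $z(p_0)$. So the whole family converges.

Now $u=\e^{-1/2}r(t_1)\hat z'$, and $H_s$ has exactly $\lceil\mu\rceil$ zeros, all simple. For $T$ large, $u$ thus has exactly $\lceil\mu\rceil$ zeros in $[-T,T]$. It has none earlier, by Lemma~\ref{lem:entry}. The amplitudes follow from \eqref{r1}. So do the estimates on the section, because for small $\delta$ it lies beyond all zeros of $H$ and $H_s$.

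It remains to exclude later zeros when $\mu\notin\mathbb N$. Since $|H|$ outgrows every exponential, we can choose $T$ arbitrarily large with $Y>5$ and $\hat z'/\hat z>1$ at $\tau=T$. The latter means that $0<m<\se$. While this holds, we have $z^2\le\e$, and \eqref{S} gives $a\ge\alpha y/2>2\se$. By \eqref{ric}, $|u|$ then increases, $\dot m>0$ at $m=0$, and $\dot m<0$ at $m=\se$. So $0<m<\se$ and $u\ne0$ for the rest of the passage.
\end{proof}

\section{Analysis of the cusped saddle-node}\label{sec:sn}
Let $c=v_s+\se\,c_2$, and take $L>2+|A_q|$. We write $(u_2,z_2)=(\e^{-1/4}u,\e^{-3/4}z)$ and $R=|(u_2,z_2)|=\e^{-3/4}r$.

\subsection{Contraction and delay}
On $[t_0,t_1]$, Lemma~\ref{lem:entry} gives $0<x-c\le K|y|$. The derivative in \eqref{logz} is then at most $-1/(Ky^2)$. Integrating, we find $\kappa>0$ such that
\begin{equation}\label{exp}
r(t_1)\le e^{-2\kappa/\se}.
\end{equation}
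While $r\le\e$ and $Y=\Oh(1)$, equations \eqref{xc} and \eqref{lin} give
\begin{equation}\label{Y}
Y'=\frac{\se}{2|g|}(A_q-Y)+\Oh(\e).
\end{equation}
In Lemmas~\ref{lem:delay}--\ref{lem:exit} we assume $0<A_q<2$.

\begin{lemma}\label{lem:delay}
There is $Y_*\in(0,A_q/2)$ such that $Y$ reaches $Y_*$ at a time $t_2$. On $[t_1,t_2]$ we have $r\le e^{-\kappa/\se}$, and there are at least $\e^{-1/2}/K$ SAOs.
\end{lemma}
\begin{proof}
While $r\le\e$ and $-L\le Y\le A_q/2$, \eqref{Y} gives $Y'\asymp\se$. By \eqref{pol} and \eqref{lin}, $\log r$ gains at most $\int\max(A,0)\,d\tau\le K(Y_*^2/\se+1)$ before $Y=Y_*$. Choose $Y_*$ with $KY_*^2<\kappa$. Then \eqref{exp} gives the bound on $r$, so the condition $r\le\e$ persists. Crossing $0\le Y\le Y_*$ takes $\tau$-time $\asymp\e^{-1/2}$. During this time $|A|<1$, and so $\theta'>\frac12$.
\end{proof}

\subsection{Growth and exit}
Large oscillations can push $y$ backwards. We control this effect by the inequality
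\begin{equation}\label{B}
\dot y\ge-|\dot z|\qquad\text{whenever}\qquad \alpha(y+|z|)\le\tfrac12A_q\se .
\end{equation}
To prove it, put $d=\frac12A_q\se-\alpha y\ge\alpha|z|$. Then $\Delta\le K(\e+d^2)$, and for $\N$ small \eqref{S} gives
\[
a_q-a-u^2\ge\tfrac12A_q\se+d-K(\e+d^2+u^2)\ge-|u| .
\]
By \eqref{xc}, $x-c\ge-|u|$, which is \eqref{B}.

Let $t_3$ be the first time after $t_2$ at which $|z_2|=8$ or the orbit leaves $\N$. Fix $Y^*\in(A_q,2)$.

\begin{lemma}\label{lem:growth}
The time $t_3$ is finite. On $[t_2,t_3]$ we have $Y_*/2\le Y\le Y^*$, the radius $r$ increases, and each SAO multiplies $r$ by at least $e^{\pi Y_*/12}$.
\end{lemma}
\begin{proof}
As long as the bounds on $Y$ hold, \eqref{S} gives
\begin{equation}\label{A}
Y_*/3\le Y-K\se\le A\le Y+Ku_2^2+K\se .
\end{equation}
So $r$ increases. Each SAO contains a quarter turn with $\sin\theta\cos\theta\ge0$. There $\theta'\le1$, so $(\log r)'\ge\frac13Y_*\theta'\cos^2\theta$. Integration gives the stated factor.

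At $Y=Y^*$ we have $a>a_q$, so $\dot y<0$ by \eqref{xc}. Thus the upper bound on $Y$ persists. For the lower bound, note that $z$ is monotone between zeros of $u$. At these zeros, the values $|z|=r$ grow geometrically and are at most $8\e^{3/4}$. The total variation of $z$ is therefore $\Oh(\e^{3/4})$. Since \eqref{B} applies whenever $Y\le Y_*$, we get $Y\ge Y_*-\Oh(\e^{1/4})$, and the lower bound persists too.

If $t_3=\infty$, then $r$ is a positive constant on the $\omega$-limit set. As $A>0$, this forces $u=0$ on that set, and then $z=-\dot u=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exit}
The orbit leaves $\N$, and $u$ has at most one zero from $t_3$ on.
\end{lemma}
\begin{proof}
If the passage continues past $t_3$, we may assume by symmetry that $z=8\e^{3/4}$ and $u\ge0$ at $t_3$. Then $z$ increases until $u$ vanishes. This cannot go on forever in $\N$, since no invariant set has $z$ equal to a positive constant. So either the orbit leaves first and we are done, or $u$ has a first zero $t_4\ge t_3$, with $\zeta:=z(t_4)\ge8\e^{3/4}$.

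As $\dot u(t_4)=-\zeta$, $u$ becomes negative. Follow the orbit for as long as $u<0$ and $z>\zeta/2$. From $t_3$ on, we have $0<z\le\zeta$, and the total variation of $z$ is at most $2\zeta$. Since $y(t_3)>0$ and \eqref{B} applies whenever $y\le-\zeta$, we get $y\ge-3\zeta$. Then \eqref{S} gives $a\ge u^2-K\zeta$. After $t_4$, and for $\N$ small, it follows that
\[
\frac{d|u|}{dt}=z+a|u|\ge\frac\zeta4+|u|^3 .
\]
So $|u|$ increases, while $z$ decreases by at most
\[
\e\int|u|\,dt\le\e\int_0^\infty\frac{s\,ds}{\zeta/4+s^3}\le3\e\zeta^{-1/3}\le\frac3{16}\zeta .
\]
Neither $u<0$ nor $z>\zeta/2$ can therefore fail, and $|u|$ grows until the orbit leaves $\N$.
\end{proof}

\subsection{Completing the analysis of the cusped saddle-node}
\begin{theorem}\label{thm2}
Consider the orbit of an admissible point, with $c=v_s+\se\,c_2$ and $0<\e\ll1$. If $-1/(3v_s)<c_2<0$, the orbit leaves $\N$, and there are $\kappa,K,\eta_0>0$ with the following properties.
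\begin{enumerate}[label=\textup{(\alph*)}]
\item The orbit meets $y=0$ with $r\le e^{-\kappa/\se}$, and at least $\e^{-1/2}/K$ SAOs obey this bound.
\item For each fixed $\eta\in(0,\eta_0)$, at most $K\log(1/\eta)$ SAOs reach $R\ge\eta$. At least $K^{-1}\log(\eta_0/\eta)-2$ SAOs lie entirely in $\eta\le R\le\eta_0$.
\end{enumerate}
If $c_2>0$, the orbit stays in $\N$ and converges to $q$. The radius $r$ is nonincreasing, and it is exponentially small before $u$ first vanishes. If $c_2>1/(3v_s)$, then $u$ never vanishes.
\end{theorem}
\begin{proof}
The exit and (a) are Lemmas~\ref{lem:exit} and~\ref{lem:delay}.

For (b), take $\eta_0\le\frac12$. An SAO that reaches $R\ge\eta$ ends after $t_2$. If it ends by $t_3$, then $R\in[\eta,8]$ at its endpoint, and Lemma~\ref{lem:growth} allows at most $1+K\log(8/\eta)$ such endpoints. At most one SAO ends later. This is the upper bound.

By \eqref{A}, the orbit is $o(1)$-close to $f_1$ while $t\in[t_2,t_3]$ and $R\le8$. Hence $R(t_3)\ge8$, and $R$ crosses $[\eta,\eta_0]$ before $t_3$. For $\eta_0$ small, \eqref{A} gives $0<A\le1+Y^*/2<2$ during this crossing. By \eqref{pol}, $(\log r)'\le K\theta'$ there. So $\theta$ gains at least $K^{-1}\log(\eta_0/\eta)$, which gives the lower bound.

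Now let $c_2>0$, so that $A_q<0$, and fix $\bar Y\in(A_q,0)$. Up to $t_1$ we have $a<0$ and $u\neq0$, and \eqref{exp} holds. While $r\le\e$ and $Y\in[-L,\bar Y]$, we have $A<0$ by \eqref{lin}, so $r$ does not increase. By \eqref{Y}, $Y'$ points inwards at both ends of the interval. These conditions therefore hold for all $t\ge t_1$.

On the $\omega$-limit set $r$ is constant, so $u=0$ and hence $z=0$ there. On $\gamma\cap\N$,
\[
\frac d{dt}\Big(\e(x-c)^2+(y-\phi(c))^2\Big)=2\e(x-c)(\phi(x)-\phi(c))<0\qquad\text{for }x\ne c .
\]
Thus $\{q\}$ is the only nonempty compact invariant subset of $\gamma\cap\N$, and the orbit converges to $q$.

Finally, if $c_2>1/(3v_s)$, we can take $\bar Y<-2$. Then $\dot m=\e(2+A)<0$ at $m=-\se$. So the inequality $m<-\se$, which holds at $t_1$, persists. It gives $\dot u/u\ge a$, and $u$ cannot vanish.
\end{proof}

We always have $|(u,z)|\le\e^{1/4}R$, with equality at the point of each SAO where $z=0$. Hence Theorem~\ref{thm2} gives items 6--8 and the last assertion of Theorem~\ref{thm0}, whose proof is now complete.

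\section{Conclusions}\label{sec:end}
The SAOs at both cusped singularities can be read off from the oscillator \eqref{osc}. Lemma~\ref{lem:a} takes the place of the center manifold reduction. The trapping region \eqref{funnel} takes the place of the entry chart, its center manifold and its linearization. It serves both singularities and needs no nonresonance condition. At the node, the damping sweeps through the oscillatory range $|A|<2$ in bounded $\tau$-time, and the Weber equation counts the turns. At the saddle-node, it stays in that range for a $\tau$-time at least of order $\e^{-1/2}$, which produces the many exponentially small turns.

The blowup analysis in \cite{KP} also yields geometric results outside Theorem~\ref{thm0}, such as the invariant cylinder of limit cycles, which we have not reproved. Our argument relies on the invariance of $\gamma$. Without the symmetry, \eqref{osc} acquires a forcing term, and further estimates would be needed.

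\end{document}
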